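\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Lemke--Howson algorithm is subexponential on random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lemke--Howson algorithm finds a Nash equilibrium of a two-player game by complementary pivoting, and it needs exponentially many pivots in the worst case. We prove that on an $n\times n$ game with independent Gaussian or uniform payoffs it stops, with high probability, after $\exp(O(n\log\log n/\log n))$ pivots, whichever label is dropped. For every $\varepsilon>0$, a run longer than $e^{\varepsilon n}$ has exponentially small probability. When the dropped label is a row, the same bounds hold if only the row player's payoffs are random and the column player's are any fixed nondegenerate matrix. The proof shows that every large set of vertices of a random best-response polytope has large Gaussian width, so that the payoff row of the dropped label is very likely to cut the path short. Whether the typical number of pivots is polynomial remains open.
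\end{abstract}

\tableofcontents

\section{Introduction}

In 1964, Lemke and Howson \cite{LH} gave a constructive proof that every game with payoff matrices $A,B\in\R^{n\times n}$ has a Nash equilibrium. This is a pair of probability vectors $x,y$ such that
\[
x^TAy=\max_{i}\,(Ay)_i \qquad\text{and}\qquad x^TBy=\max_{j}\,(B^Tx)_j .
\]
Their algorithm selects one of the $2n$ pure strategies, called the \emph{dropped label}, and suspends the equilibrium condition for that strategy alone. The other conditions determine a path in a product of two polytopes, and the path ends at an equilibrium. We write $L_\ell(A,B)$ for the number of pivots made when the label $\ell$ is dropped.

Savani and von Stengel \cite{SvS} constructed games in which $L_\ell(A,B)$ is exponential in $n$ for every $\ell$. On games with independent uniform payoffs, experiments indicate polynomial growth, with a heavy upper tail \cite{CDP}. To our knowledge, no subexponential bound has been proved for the run from a prescribed label, for either Gaussian or uniform payoffs. One difficulty is that the almost complementary pairs of vertices are too numerous for a count of all of them to be useful. Another is that successive pivots read the same entries again, so they cannot be treated as independent trials.

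\paragraph{Main results.} We show that exponential running time is atypical. Let the payoffs be independent and identically distributed, with a law that is Gaussian or has a bounded density and compact support. Then, for large $n$, with probability at least $1-14n\,e^{-\sqrt n}$,
\begin{equation}\label{eq:intro}
\max_\ell L_\ell(A,B)\le \exp\left(C\,n\,\frac{\log\log n}{\log n}\right),
\end{equation}
where $C$ depends only on the law. Theorem~\ref{th:main} gives a range of tail bounds, and it needs randomness only in the payoffs of the player who owns the dropped label. For Gaussian payoffs we also show that the opponent's strategies along the run, normalized to unit length, are covered by polynomially many balls of any fixed radius (Proposition~\ref{prop:cover}).

These results do not determine the average-case complexity of the algorithm. We do not obtain the polynomial bound that experiments suggest, and our tail bounds do not give a subexponential bound on the \emph{expected} number of pivots.

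\paragraph{Connection to theoretical computer science.} The Lemke--Howson path is a model example of the arguments captured by the class PPAD, for which two-player equilibrium is complete \cite{CDT}. Finding an equilibrium that the algorithm itself would return is PSPACE-complete \cite{GPS}. Adding random noise to a worst-case game does not make equilibrium computation polynomial, unless PPAD has randomized polynomial-time algorithms \cite{CDT,BBHR}. For games with no worst-case component, B\'ar\'any, Vempala and Vetta \cite{BVV} showed that an equilibrium with supports of size at most two exists with high probability, under Gaussian or uniform payoffs. Such an equilibrium can be found by enumeration. This gives no bound on $L_\ell$, because the path need not end at an equilibrium of small support.

\paragraph{Relation to statistical physics.} Methods from spin glass theory show that random games have many equilibria \cite{BW}. McLennan and Berg \cite{MB} proved that for Gaussian payoffs their expected number is $\exp((0.2816\ldots+o(1))n)$. Every equilibrium is an endpoint of a path in the graph on which the algorithm moves, so this graph has exponential expected size. The bound \eqref{eq:intro} is therefore a statement about the one component that the algorithm follows.

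\paragraph{Previous works.} The description of the algorithm by labels is due to Shapley \cite{Shapley}, and we use the presentation by polytopes in \cite{vS}. Morris \cite{Morris} constructed exponentially long paths for the version of the algorithm on a single polytope. McLennan and Tourky \cite{MT} related that version to imitation games. The closest earlier probabilistic analysis that we know of is by Megiddo \cite{Megiddo}. For random linear complementarity problems, he estimated the expected number of complementary cones met by the ray of Lemke's algorithm. That count is exponential for the usual covering vector and polynomial for a lexicographic one. His models do not include the complementarity problems that come from bimatrix games.

Several standard ideas enter our proof. Testing a structure against a constraint that was withheld from it is familiar from random sampling in computational geometry \cite{CS}. Lemma~\ref{lem:separation} adapts the net argument for the smallest singular value of a tall matrix \cite{LPRT}. Applying such a bound to all submatrices at once is the approach of Rudelson and Vershynin to delocalization of eigenvectors \cite{RVgaps}. The truncation in Lemma~\ref{lem:comparison} is the usual way to compare Gaussian and Rademacher averages \cite[Chapter~4]{LT}.

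\paragraph{Organization of the paper.} Section~\ref{sec:prelim} lists the probabilistic facts that we use and describes the algorithm. Section~\ref{sec:main} states the main theorem and derives it from two properties of random best-response polytopes. These are proved in Section~\ref{sec:geometry}. Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

\textit{Conventions.} Throughout, $n\ge2$ and logarithms are natural. We write $\Delta_n$ for the set of probability vectors in $\R^n$, $\one$ for a vector of ones, and $\|\cdot\|$ for the Euclidean norm and the associated operator norm. Subscripts by sets denote restrictions of vectors and matrices.

\textit{Payoff laws.} A law $\mu$ on $\R$ is \emph{admissible} if it has a bounded density and is either Gaussian or compactly supported. An increasing affine change of a player's payoffs preserves best responses, so we assume that $\mu$ has mean $0$ and variance $1$. In the next four items, $a\in\R^n$ has independent entries of law $\mu$, and $K\ge1$ is a single constant, depending only on $\mu$, that is large enough for all four.

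\textit{Operator norm} \cite[Theorem~4.4.5]{Ver}. If $G$ is a $p\times q$ matrix with independent entries of law $\mu$, then for all $t\ge0$,
\begin{equation}\label{eq:norm}
\Pb\big(\|G\|>K(\sqrt p+\sqrt q+t)\big)\le 2e^{-t^2}.
\end{equation}

\textit{Concentration.} If $f:\R^n\to\R$ is convex and $1$-Lipschitz, then for all $t\ge0$,
\begin{equation}\label{eq:conc}
\Pb\big(|f(a)-\E f(a)|\ge Kt\big)\le 2e^{-t^2}.
\end{equation}
This is Gaussian concentration in one case and Talagrand's inequality in the other \cite[Theorems~5.2.2 and~5.2.16]{Ver}.

\textit{Densities of marginals} \cite[Theorem~1.2]{RVball}. For every nonzero $w\in\R^n$,
\begin{equation}\label{eq:density}
\ip{a}{w}\ \text{ has a density bounded by }\ K/\|w\|.
\end{equation}

\textit{Widths and Sudakov's inequality.} For a finite nonempty set $T\subset\R^n$ and a standard Gaussian vector $g$, put
\[
W(T)=\E\max_{z\in T}\ip{g}{z},\qquad W_\mu(T)=\E\max_{z\in T}\ip{a}{z}.
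\]
Let $N(T,\rho)$ be the least number of closed balls of radius $\rho$, with centers in $T$, that cover $T$. Then \cite[Theorem~7.4.1]{Ver}
\begin{equation}\label{eq:sudakov}
\log N(T,\rho)\le K\,W(T)^2/\rho^2 .
\end{equation}

\textit{Volumes and counting.} For $0<\rho\le1$, every subset of the unit ball of $\R^p$ contains a $\rho$-net of itself with at most $(3/\rho)^p$ points. The unit ball of $\R^q$ has volume at most $(2\pi e/q)^{q/2}$. For $0<\alpha\le1$,
\begin{equation}\label{eq:binom}
\sum_{0\le j\le\alpha n}\binom nj\le \alpha^{-\alpha n}(1+\alpha)^n\le (e/\alpha)^{\alpha n}.
\end{equation}

\subsection{Preliminaries on the Lemke--Howson algorithm}

There are $2n$ labels: $r_1,\dots,r_n$ for the rows and $c_1,\dots,c_n$ for the columns. A strategy $x\in\Delta_n$ of the row player has label $r_i$ if $x_i=0$, and label $c_j$ if $j$ maximizes $(B^Tx)_j$. A strategy $y\in\Delta_n$ of the column player has label $c_j$ if $y_j=0$, and label $r_i$ if $i$ maximizes $(Ay)_i$.

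We call $A$ \emph{nondegenerate} if no $y$ has more than $n$ labels, and $B$ nondegenerate if no $x$ has more than $n$ labels. If some $y$ with support of size $s$ has $s+1$ best responses, then an $s\times s$ matrix formed from differences of rows of $A$ is singular. Hence a matrix whose entries are independent and have densities is almost surely nondegenerate. The same holds after one of its rows is deleted.

Choose $\lambda$ so that $A+\lambda\one\one^T$ and $B+\lambda\one\one^T$ have positive entries. The \emph{best-response polytopes} are
\[
P=\{x\ge0:\ (B+\lambda\one\one^T)^Tx\le\one\},\qquad Q=\{y\ge0:\ (A+\lambda\one\one^T)y\le\one\}.
\]
Each inequality carries the label of its row or column, and a point has the labels of its tight inequalities.

In a nondegenerate game, every vertex has exactly $n$ labels and is determined by them. After rescaling, the nonzero vertices are exactly the strategies with $n$ labels, and rescaling preserves the labels. To \emph{drop} a label at a vertex is to move to the unique other vertex that has the remaining $n-1$ labels. This move is a \emph{pivot}, and it \emph{picks up} one new label. In particular, neither the label sets of the vertices nor the effect of a pivot depends on $\lambda$.

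The algorithm with dropped label $\ell$ starts at $(0,0)\in P\times Q$ and drops $\ell$ from the vertex that has it. After each pivot, it drops the label just picked up from the vertex of the other polytope. It stops as soon as $\ell$ is picked up.

\begin{proposition}[\cite{LH,Shapley}; see \cite{vS}]\label{prop:LH}
In a nondegenerate game, the algorithm never visits the same pair twice. It stops at a pair that rescales to a Nash equilibrium. At every pair other than the first and the last, the two vertices together have all labels except $\ell$, and they share exactly one label.
\end{proposition}

It is therefore enough to follow one of the two polytopes.

\begin{lemma}\label{lem:count}
Let $M\ge1$ be an integer. If the game is nondegenerate and $L_\ell(A,B)>n(M+1)$, then at least $M$ distinct nonzero vertices of $Q$ are visited before the last pivot.
\end{lemma}

\begin{proof}
There are at least $n(M+1)$ intermediate pairs $(x,y)$, all distinct. In such a pair, $y$ and the shared label determine the labels of $x$, and hence $x$. So each $y$ occurs in at most $n$ of these pairs. At least $M+1$ vertices of $Q$ therefore occur, and at most one of them is zero.
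\end{proof}

\section{Lemke--Howson paths in random games}\label{sec:main}

\subsection{Main result and implications}

From now on, $A$ has independent entries of an admissible law $\mu$. We write $a$ for its first row and $A'$ for the matrix of its other rows, which keep the indices $2,\dots,n$. We assume that
\begin{equation}\label{eq:hyp}
B\text{ is almost surely nondegenerate, and the pair }(A',B)\text{ is independent of }a.\tag{H}
\end{equation}
For $0<\theta<e^{-e}$, set
\[
\psi(\theta)=\frac{\log\log(1/\theta)}{\log(1/\theta)} .
\]

\begin{theorem}\label{th:main}
There are constants $C>0$ and $\theta_0\in(0,e^{-e})$, depending only on $\mu$, such that under \eqref{eq:hyp}, whenever $n^{-1/4}\le\theta\le\theta_0$,
\[
\Pb\Big(L_{r_1}(A,B)>\exp\big(C\,\psi(\theta)\,n\big)\Big)\le 7e^{-\theta^2n}.
\]
\end{theorem}

We record three consequences.
\begin{enumerate}[label=\roman*.]
\item Let $A$ and $B$ be independent, each with independent entries of law $\mu$. By permuting the strategies and exchanging the players, the theorem applies to each of the $2n$ labels. Taking $\theta=n^{-1/4}$ and a union bound gives \eqref{eq:intro}.
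\item In the same model, fix $\varepsilon>0$ and choose a constant $\theta\le\theta_0$ with $C\psi(\theta)\le\varepsilon$. For all large $n$,
\[
\Pb\Big(\max_\ell L_\ell(A,B)>e^{\varepsilon n}\Big)\le e^{-\theta^2n/2}.
\]
\item The theorem applies to every fixed nondegenerate $B$, with constants that do not depend on $B$. For $B=I_n$ we obtain the imitation games of \cite{MT}. In that case the strategy $y$ returned by the algorithm is a symmetric equilibrium of the random symmetric game $(A,A^T)$.
\end{enumerate}

For Gaussian payoffs, the run has polynomial size at any fixed resolution.

\begin{proposition}\label{prop:cover}
Let $\mu$ be Gaussian and assume \eqref{eq:hyp}. Let $T$ be the set of vectors $y/\|y\|$, where $y$ ranges over the nonzero vertices of $Q$ visited before the last pivot of the run that drops $r_1$. With probability at least $1-4/n$, for every $\rho>0$ the set $T$ is covered by at most $n^{C/\rho^2}$ balls of radius $\rho$. Here $C$ is a universal constant.
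\end{proposition}

\subsection{An approach via comparison principles}

The row $a$ can end the run that drops $r_1$, but until then it has no influence on it. To use this, let $Q'$ be the polytope defined like $Q$ with the inequality of row $1$ omitted. The \emph{blind walk} starts at $(0,0)\in P\times Q'$, drops $r_1$, and follows the pivoting rule of the algorithm. It stops only if $r_1$ is picked up in $P$.

The blind walk is almost surely well defined. Indeed, each label dropped after the first is shared by the two vertices, so all labels other than $r_1$ remain present. A newly picked label other than $r_1$ thus belongs to the other vertex as well. Since pivots do not depend on $\lambda$, the label sets along the blind walk are a function of $(A',B)$.

Let $\Z$ be the set of unit vectors $y/\|y\|$, where $y$ ranges over the nonzero vertices of $Q'$. Distinct vertices give distinct vectors, and $\Z$ depends only on $A'$. For $z\in\Z$, put
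\[
u(z)=\max_{i\ge2}\,(A'z)_i .
\]
Let $z_1,z_2,\dots$ be the distinct elements of $\Z$ met by the blind walk, in order of first appearance. This finite list is a function of $(A',B)$.

\begin{lemma}\label{lem:blind}
Almost surely, the following holds for every $M\ge1$. If the run that drops $r_1$ visits at least $M$ distinct nonzero vertices of $Q$ before its last pivot, then the first $M$ of them rescale to $z_1,\dots,z_M$, and
\[
\ip{a}{z_j}<u(z_j)\qquad(1\le j\le M).
\]
\end{lemma}

\begin{proof}
Use the same $\lambda$ for both walks, so that $Q$ is the intersection of $Q'$ with the halfspace of row $1$. We show by induction that the walks agree before the last pivot of the run.

Suppose that both are at $(x,y)$ and are about to drop the same label. A pivot in $P$ is the same for both. Consider a pivot in $Q$ that is not the last one. Its endpoint does not have the label $r_1$, so it is a vertex of $Q'$ with the same $n$ labels. It differs from $y$ and has the $n-1$ labels that were kept. Hence it is also the endpoint of the pivot in $Q'$.

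At a nonzero vertex $y$ visited before the last pivot, the inequality of row $1$ is strict, and the inequality of some row $i\ge2$ is tight. Subtracting $\lambda\one^Ty$ from both rows gives $\ip{a}{y}<(A'y)_i$. It remains to divide by $\|y\|$.
\end{proof}

A long run thus forces the process $z\mapsto\ip{a}{z}$ to stay below $u$ on a large set that is independent of $a$. The next two propositions, proved in Section~\ref{sec:geometry}, make this unlikely. The first says that $u$ is small at all vertices.

\begin{proposition}\label{prop:threshold}
For every $\tau\ge0$, with probability at least $1-2e^{-\tau^2}$,
\[
u(z)\le K\big(2+\sqrt{3\log n}+\tau\big)\qquad\text{for all }z\in\Z .
\]
\end{proposition}

The second says that all large sets of vertices are wide. Because it holds for all sets simultaneously, we need no information about how the walk chooses its vertices.

\begin{proposition}\label{prop:width}
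There are constants $C_0>0$ and $\theta_0\in(0,e^{-e})$, depending only on $\mu$, with the following property. If $n^{-1/4}\le\theta\le\theta_0$, then with probability at least $1-3e^{-n}$, every $T\subset\Z$ satisfies
\[
|T|\ge\exp\big(C_0\,\psi(\theta)\,n\big)\quad\Longrightarrow\quad W_\mu(T)\ge 6K\theta\sqrt n .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}

Take $C_0$ and $\theta_0$ from Proposition~\ref{prop:width}, and let $M=\lceil\exp(C_0\psi(\theta)n)\rceil$. Apply Proposition~\ref{prop:threshold} with $\tau=\theta\sqrt n$. Since
\[
2+\sqrt{3\log n}\le 4n^{1/4}\le4\theta\sqrt n,
\]
its conclusion gives $u\le5K\theta\sqrt n$ on $\Z$. Let $\mathcal E$ be the event that the conclusions of both propositions hold. It depends only on $A'$, and
\[
\Pb(\mathcal E^c)\le 2e^{-\theta^2n}+3e^{-n}\le5e^{-\theta^2n}.
\]

Condition on $(A',B)$, and suppose that $\mathcal E$ holds. If the list $z_1,z_2,\dots$ has fewer than $M$ terms, then $L_{r_1}(A,B)\le n(M+1)$ by Lemmas~\ref{lem:count} and~\ref{lem:blind}. Otherwise, define
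\[
f(v)=\max_{1\le j\le M}\ip{v}{z_j}\qquad(v\in\R^n).
\]
Under the conditioning, $f$ is a fixed convex $1$-Lipschitz function. By \eqref{eq:hyp}, the entries of $a$ are still independent with law $\mu$. Proposition~\ref{prop:width} gives $\E(f(a)\mid A',B)\ge6K\theta\sqrt n$. On the other hand, by the same two lemmas, $L_{r_1}(A,B)>n(M+1)$ implies $f(a)\le5K\theta\sqrt n$. By \eqref{eq:conc}, this has conditional probability at most $2e^{-\theta^2n}$. Therefore
\[
\Pb\big(L_{r_1}(A,B)>n(M+1)\big)\le7e^{-\theta^2n}.
\]

Finally, $\psi(\theta)\ge1/\log(1/\theta)\ge4/\log n$, and $\log(3n)\le4n/\log n$. Hence
\[
n(M+1)\le3n\exp\big(C_0\psi(\theta)n\big)\le\exp\big((C_0+1)\psi(\theta)n\big),
\]
and the theorem holds with $C=C_0+1$.\qed

\subsection{Proof of Proposition \ref{prop:cover}}

Here $W_\mu=W$. By Proposition~\ref{prop:threshold} with $\tau=\sqrt{\log n}$, we have $u\le6K\sqrt{\log n}$ on $\Z$ with probability at least $1-2/n$. Condition on $(A',B)$ in this event.

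Let $M$ be the least index, if there is one, for which $W(\{z_1,\dots,z_M\})>7K\sqrt{\log n}$. By Lemma~\ref{lem:blind}, the set $T$ is an initial segment of the list $z_1,z_2,\dots$. So if $T$ is nonempty and $W(T)>7K\sqrt{\log n}$, then $M$ exists and
\[
\max_{j\le M}\ip{a}{z_j}\le6K\sqrt{\log n}.
\]
By \eqref{eq:conc}, this has conditional probability at most $2/n$. Outside the two exceptional events, either $T$ is empty or \eqref{eq:sudakov} gives $\log N(T,\rho)\le49K^3\rho^{-2}\log n$ for all $\rho>0$.\qed

\section{Vertices of a random best-response polytope}\label{sec:geometry}

\subsection{A geometric approach}

This section concerns only $A'$. For $z\in\Z$, define
\[
S(z)=\{j:\ z_j>0\},\qquad R(z)=\{i\ge2:\ (A'z)_i=u(z)\}.
\]
The labels of $z$ are the rows in $R(z)$ and the columns outside $S(z)$. Almost surely each $z\in\Z$ has exactly $n$ labels, so $|R(z)|=|S(z)|$, and these labels determine $z$. The number of labels of $z'$ that are not labels of $z$ is
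\[
d(z,z')=|R(z')\setminus R(z)|+|S(z)\setminus S(z')| .
\]
Both label sets have size $n$, so $d$ is symmetric.

Suppose that $z$ and $z'$ are close in Euclidean distance. Then $z$ is nearly supported on $S(z)\cap S(z')$, and it nearly equalizes all the rows in $R(z)\cup R(z')$. The second set has $d(z,z')$ more elements than the first. A random linear system with many more equations than unknowns is unlikely to have an approximate solution, and this leads to the following lemma.

\begin{lemma}\label{lem:separation}
Let $K_1=2+\log(7500K^2)$ and $0<\rho\le1/4$. With probability at least $1-3e^{-n}$, all $z,z'\in\Z$ with $\|z-z'\|\le\rho$ satisfy
\[
d(z,z')\le\frac{K_1n}{\log(1/\rho)}+1 .
\]
\end{lemma}

A small ball therefore contains few vertices. By Sudakov's inequality, a set of small Gaussian width is covered by few small balls. The next lemma passes from $W_\mu$ to the Gaussian width.

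\begin{lemma}\label{lem:comparison}
Let $b=\frac12\E|a_1|$. For every finite nonempty set $T$ of unit vectors in $\R^n$ and every $t>0$,
\[
W(T)\le\frac tb\,W_\mu(T)+\frac{2\sqrt n}{t}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:width}}

Put $\rho=\theta^{1/4}$ and $\alpha=5K_1/\log(1/\theta)$. Choose $\theta_0<e^{-e}$ so small that every $\theta\le\theta_0$ satisfies $\rho\le1/4$, $\alpha\le1$ and $\theta^{1/2}\le\psi(\theta)$.

Assume that the conclusion of Lemma~\ref{lem:separation} holds. Since $\log(1/\theta)\le n$, two vertices at Euclidean distance at most $\rho$ satisfy
\[
d(z,z')\le\frac{4K_1n}{\log(1/\theta)}+1\le\alpha n .
\]
Given $z$, a vertex $z'$ with $d(z,z')=j$ is determined by the $j$ labels it loses and the $j$ labels it gains. By \eqref{eq:binom}, the ball of radius $\rho$ about any $z\in\Z$ contains at most
\begin{equation}\label{eq:ball}
\sum_{0\le j\le\alpha n}\binom nj^2\le(e/\alpha)^{2\alpha n}\le\exp\big(10K_1\psi(\theta)n\big)
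\end{equation}
points of $\Z$. The last step uses $e/\alpha\le\log(1/\theta)$.

Now let $T\subset\Z$ be nonempty with $W_\mu(T)<6K\theta\sqrt n$. Lemma~\ref{lem:comparison} with $t=\theta^{-1/2}$ gives
\[
W(T)\le K_2\sqrt{\theta n},\qquad K_2=6K/b+2 .
\]
By \eqref{eq:sudakov},
\[
\log N(T,\rho)\le KK_2^2\,\theta^{1/2}n\le KK_2^2\,\psi(\theta)n .
\]
Together with \eqref{eq:ball}, this yields $\log|T|\le(KK_2^2+10K_1)\psi(\theta)n$. The proposition follows with $C_0=KK_2^2+10K_1+1$.\qed

\subsection{Proof of Proposition \ref{prop:threshold}}

For each $s\ge1$, the matrix $A'$ has at most $n^{2s}$ submatrices of size $s\times s$. Apply \eqref{eq:norm} to each of them with $t^2=3s\log n+\tau^2$. The total probability of failure is at most
\[
2e^{-\tau^2}\sum_{s\ge1}n^{-s}\le2e^{-\tau^2}.
\]
Outside this event, every $s\times s$ submatrix has norm at most $K(2\sqrt s+\sqrt{3s\log n}+\tau)$.

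Let $z\in\Z$, and write $R=R(z)$, $S=S(z)$ and $s=|R|=|S|$. Then $A'_{RS}z_S=u(z)\one$ and $\|z_S\|=1$, so $|u(z)|\sqrt s\le\|A'_{RS}\|$. Dividing by $\sqrt s\ge1$ gives the claim.\qed

\subsection{Proof of Lemma \ref{lem:separation}}

Let $D=3K\sqrt n$ and $k=K_1n/\log(1/\rho)+1$. By \eqref{eq:norm}, we have $\|A'\|\le D$ with probability at least $1-2e^{-n}$. Suppose that this bound holds and that some $z,z'\in\Z$ satisfy $\|z-z'\|\le\rho$ and $d(z,z')>k$. Write $R,S,u$ for the data of $z$ and $R',S',u'$ for those of $z'$. By symmetry, we may assume that $|R'|\le|R|$.

\textit{The two payoffs are close.} For $i\in R'$, we have $(A'(z'-z))_i\ge u'-u$. So if $u'\ge u$, then $\sqrt{|R'|}\,(u'-u)\le D\rho$. In the same way, if $u\ge u'$, then $\sqrt{|R|}\,(u-u')\le D\rho$. In both cases,
\begin{equation}\label{eq:uu}
\sqrt{|R'|}\;|u-u'|\le D\rho .
\end{equation}

\textit{An overdetermined system.} Put $I=R\cup R'$, $J=S\cap S'$, $q=|I|$ and $p=|J|$. Since $|R|=|S|$,
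\[
q-p=|R'\setminus R|+|S\setminus S'|=d(z,z')>k .
\]
The vector $A'z-u\one$ vanishes on $R$. On $R'$ it equals $A'(z-z')+(u'-u)\one$. By \eqref{eq:uu},
\begin{equation}\label{eq:residual}
\|(A'z-u\one)_I\|\le2D\rho .
\end{equation}
In particular, $|u|\sqrt q\le D+2D\rho\le2D$. For $j\notin J$, one of $z_j,z'_j$ is zero, so $|z_j|\le|z_j-z'_j|$. Hence $\|z_{J^c}\|\le\rho$. It follows that $J$ is nonempty and $3/4\le\|z_J\|\le1$.

\textit{Discretization.} For each nonempty set $J$ of $p$ columns, fix in advance a $\rho$-net $\mathcal N_J$ of the shell $\{w\in\R^J:\ 3/4\le\|w\|\le1\}$, contained in the shell and of size at most $(3/\rho)^p$. For each $q\ge1$, let $\mathcal U_q$ be the set of integer multiples of $D\rho/\sqrt q$ of absolute value at most $2D/\sqrt q$. It has at most $4/\rho+1\le5/\rho$ elements.

Choose $w\in\mathcal N_J$ with $\|w-z_J\|\le\rho$, and $v\in\mathcal U_q$ with $|v-u|\le D\rho/\sqrt q$. When $w$ is extended by zeros, it lies within $2\rho$ of $z$. So \eqref{eq:residual} gives
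\begin{equation}\label{eq:netevent}
\|A'_{IJ}\,w-v\one\|\le5D\rho .
\end{equation}

\textit{Union bound.} Now fix $I,J,w,v$ deterministically. The $q$ coordinates of $A'_{IJ}w$ are independent. By \eqref{eq:density}, each has a density bounded by $2K$. The probability of \eqref{eq:netevent} is therefore at most
\[
(2K)^q(5D\rho)^q\Big(\frac{2\pi e}{q}\Big)^{q/2}
=\big(30\sqrt{2\pi e}\,K^2\rho\big)^q\Big(\frac nq\Big)^{q/2}
\le(125K^2\rho)^q\,e^{n}.
\]
There are at most $4^n$ pairs $(I,J)$, and we only need those with $q-p>k$. For each of them there are at most $(3/\rho)^p\cdot5/\rho$ pairs $(w,v)$. Since $p,q\le n$ and $\rho^{q-p-1}\le\rho^{k-1}$, the probability that \eqref{eq:netevent} holds for one of these choices is at most
\[
4^n\cdot3^n\cdot5\cdot(125K^2)^n e^n\,\rho^{k-1}\le(7500\,eK^2)^n\,e^{-K_1n}=e^{-n}.
\]
Adding the probability that $\|A'\|>D$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:comparison}}

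We first show that if $X$ has mean zero and takes values in $[-b,b]$, then
\begin{equation}\label{eq:convexorder}
\E\varphi(X)\le\E\varphi(a_1)\qquad\text{for every convex Lipschitz }\varphi:\R\to\R .
\end{equation}
Let $\ell$ be the affine function that agrees with $\varphi$ at $-b$ and $b$. Then $\varphi\le\ell$ on $[-b,b]$, so $\E\varphi(X)\le\ell(0)$. Also $\varphi\ge\ell$ outside $(-b,b)$. Let $Y$ be the conditional expectation of $a_1$ given its sign. Since $a_1$ has mean zero, the two values of $Y$ are $b/\Pb(a_1>0)\ge b$ and $-b/\Pb(a_1<0)\le-b$. By Jensen's inequality,
\[
\E\varphi(a_1)\ge\E\varphi(Y)\ge\E\ell(Y)=\ell(0),
\]
which proves \eqref{eq:convexorder}.

Write the standard Gaussian vector as $g=h+h'$, where $h_j=g_j$ if $|g_j|\le t$ and $h_j=0$ otherwise. The coordinates of $(b/t)h$ are independent, have mean zero and lie in $[-b,b]$. The function $v\mapsto\max_{z\in T}\ip{v}{z}$ is convex and Lipschitz. Applying \eqref{eq:convexorder} to one coordinate at a time gives
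\[
\E\max_{z\in T}\ip{h}{z}\le\frac tb\,W_\mu(T).
\]
For the remainder, $\E (h'_j)^2\le\E g_j^4/t^2=3/t^2$. Since $T$ consists of unit vectors,
\[
\E\max_{z\in T}\ip{h'}{z}\le\E\|h'\|\le\frac{\sqrt{3n}}{t}.
\]
The lemma follows by adding the two bounds.\qed

\section{Open directions and conclusion}\label{sec:open}

\subsection{Open directions}

\paragraph{A polynomial bound.} The main remaining question is whether $L_\ell(A,B)$ is polynomial with high probability. Proposition~\ref{prop:cover} bounds the number of regions that a run visits. For the time spent within one region, we only have the count \eqref{eq:ball} of all the vertices that it contains. Our argument makes no use of the randomness of $B$, which may help at this step.

\paragraph{The expected number of pivots.} For small $\theta$, the exponent $\theta^2$ in the probability of Theorem~\ref{th:main} is much smaller than the exponent $C\psi(\theta)$ in the length. The theorem therefore leaves open the possibility that rare long runs make $\E L_\ell(A,B)$ exponential.

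\paragraph{Other payoff distributions.} Hypothesis \eqref{eq:hyp} fails when $A_{ij}$ and $B_{ij}$ are correlated, because the blind walk then carries information about $a$. For discrete payoffs, the density bound \eqref{eq:density} fails, and ties make the run depend on a rule for breaking them.

\subsection{Conclusion}

With high probability, the Lemke--Howson algorithm makes $e^{o(n)}$ pivots on a random game, from every label. The payoff row of the dropped label is independent of the path until it ends the run, and an exponentially large set of vertices is too wide to escape it.

\end{document}
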